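\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Virtual Uniqueness of Heegaard Splittings and Bicontinuous Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two Heegaard splittings of the same genus of a closed orientable $3$-manifold lift to isotopic splittings of a finite cover.
The lifts become isotopic along every exhausting sequence of regular covers whose Cheeger constants tend to zero, whereas along congruence covers they can remain linearly many stabilizations apart.
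As an application, we classify periodic bicontinuous patterns in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}

Every closed orientable $3$-manifold can be cut along a surface into two handlebodies, and the result is called a \emph{Heegaard splitting}.
Reidemeister~\cite{Re} and Singer~\cite{Si} proved that enough stabilizations make any two splittings of one manifold isotopic.
In $S^3$~\cite{Wa} and in $T^3$~\cite{FH,BO}, the genus alone determines the splitting.

Such uniqueness is exceptional.
Hass, Thompson, and Thurston~\cite{HTT} found pairs of genus-$g$ splittings that need $g$ stabilizations to become isotopic (see also~\cite{Jo}).
Splittings do become simpler in covers.
Lackenby~\cite{La} related the growth of Heegaard genus to property~$(\tau)$, and showed that a splitting becomes reducible in covers of large injectivity radius.
Frohman and Meeks~\cite{FM} proved that a Heegaard surface of $\R^3$ is determined by its genus.
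Their theorem applies to lifts to the universal cover, but the isotopy it provides need not be periodic.
Sakata, Mishina, Ogawa, Ishihara, Koda, Ozawa, and Shimokawa~\cite{S+} extended the Reidemeister--Singer theorem to decompositions into several handlebodies.
They also proved that the simple triply periodic \emph{bicontinuous patterns} in $\R^3$, which model microphase separation in block copolymers, are all equivalent \cite[Theorem~7.2]{S+}.
Their argument passes to finite covers of $T^3$ and applies the classification of splittings there.

In this paper we show that finite covers can replace stabilizations in every $3$-manifold:
\emph{any two Heegaard splittings of the same genus of a closed orientable $3$-manifold lift to isotopic splittings of a finite cover} (see Theorem~\ref{thm:main}).
To our knowledge, this was previously known only when the splittings of a cover could be classified.
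We deduce that every splitting of a closed hyperbolic $3$-manifold lifts to a stabilization of the standard splitting of a surface bundle (Corollary~\ref{cor:standard}).
For a non-Haken manifold, one cover works for all splittings at once (Corollary~\ref{cor:nonHaken}).

We also study which covers have this effect.
The lifts become isotopic along every exhausting sequence of regular covers whose Cheeger constants tend to zero (Theorem~\ref{thm:nonexp}).
Agol's theorem~\cite{Ag} supplies such sequences.
The hypothesis on Cheeger constants cannot be dropped.
Indeed, the examples of~\cite{HTT} have arbitrarily deep congruence covers in which a common stabilization of the two lifts must have almost twice their genus (Theorem~\ref{thm:exp}).

The idea of the proof is the following.
A stable equivalence is a finite sequence of moves, each supported in a ball.
In a cover of degree $d$, every move has $d$ lifts, and these need not be performed simultaneously.
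If the cover expands poorly, we can perform them along a narrow moving front, so that only $o(d)$ extra handles are in use at any time.
A deep cover has on the order of $d$ trivial handles, and we borrow the extra handles from those lying away from the front.

One motivation is the remark in \cite[Section~5]{S+} that patterns also make sense for non-Euclidean crystallographic groups.
No classification of the splittings of all finite covers is available there.
Nevertheless, we obtain complete invariants for bicontinuous patterns in $\mathbb H^3$: the commensurability class of the group, and the Euler characteristic per unit volume (Theorem~\ref{thm:bi}).

The sections are arranged as follows.
Section~2 introduces local moves and the width of a cover.
Section~3 contains the proof of virtual uniqueness.
Section~4 treats congruence covers.
Section~5 gives the applications to bicontinuous and polycontinuous patterns.

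\section{Heegaard splittings and finite covers}

Manifolds and isotopies are smooth.
Throughout, $M$ is a closed, connected, orientable $3$-manifold with universal cover $\wt M$, and $\Gamma=\pi_1(M)$.
We use the following consequences of geometrization and of Agol's theorem (see~\cite{Ag,AFW}).
The universal cover of a closed orientable irreducible $3$-manifold is $S^3$ or $\R^3$.
The group $\Gamma$ is residually finite.
If $\Gamma$ is infinite, then some finite-index subgroup surjects onto $\Z$.

\subsection{Local moves}

A Heegaard splitting is an \emph{ordered} pair $(V,W)$ of handlebodies with $M=V\cup W$ and $V\cap W=\partial V=\partial W$.
We usually denote it by $V$.
Two splittings $V$ and $V'$ are \emph{isotopic} if an ambient isotopy carries $V$ to $V'$.

\begin{dfn}
A ball $D$ is \emph{stabilizing} for $V$ if $(D,D\cap V)$ is diffeomorphic to the genus-one splitting of $S^3$ with a small open ball, centered on the torus, removed.
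A \emph{destabilization in $D$} replaces $D\cap V$ by a half-ball without changing it near $\partial D$.
The inverse operation is a \emph{stabilization in $D$}.
A \emph{local move} in a ball $B$ is a stabilization in $B$, a destabilization in $B$, or an ambient isotopy supported in the interior of $B$.
\end{dfn}

\begin{rem}\label{rem:local}
(1) Whether a given local move in $B$ applies to $V$ depends only on $V\cap B$.
The move changes only $V\cap B$, and its result is a Heegaard splitting.

(2) Stabilization is well defined on isotopy classes.
Hence, if two splittings are joined by local moves through splittings of genus at most $k$, then their stabilizations of genus $k$ are isotopic.
\end{rem}

\begin{lem}\label{lem:moves}
Any two Heegaard splittings of $M$ are joined by finitely many local moves.
\end{lem}

\begin{proof}
By the Reidemeister--Singer theorem, a diffeomorphism isotopic to the identity takes a stabilization of one to a stabilization of the other.
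By the fragmentation lemma \cite[Chapter~2]{Ba}, this diffeomorphism is a finite product of time-one maps of isotopies supported in balls.
\end{proof}

\subsection{The width of a cover}

Fix a finite generating set $\mathcal S$ of $\Gamma$.
Let $\wh M\to M$ be a connected regular cover with deck group $G$ of finite order $d\ge2$.
The preimage $\wh V$ of a genus-$g$ splitting $V$ is a splitting of genus $d(g-1)+1$, which we call its \emph{lift}.
The Cayley graph of $G$ has an edge from $a$ to $as$ for each $a\in G$ and $s\in\mathcal S$.
We write $\dist$ for its metric, and $\partial A$ for the set of edges between $A\subset G$ and $G\setminus A$.

\begin{dfn}[cf.\ \cite{La,La2}]
The \emph{Cheeger constant} and the \emph{width} of $\wh M$ are
\[
h(\wh M)=\min_{0<|A|\le d/2}\frac{|\partial A|}{|A|},\qquad
w(\wh M)=\min\max_t|\partial\{a_1,\ldots,a_t\}|,
\]
where the second minimum runs over all orderings $a_1,\ldots,a_d$ of $G$.
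A sequence $(M_i)$ of finite regular covers is \emph{exhausting} if every non-trivial element of $\Gamma$ lies in only finitely many of the subgroups $\pi_1(M_i)$.
\end{dfn}

Since a Cayley graph is homogeneous, one efficient cut yields an efficient ordering.

\begin{lem}\label{lem:width}
For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$ and $|\mathcal S|$, such that $h(\wh M)\le\delta$ implies $w(\wh M)\le\varepsilon d$.
\end{lem}

\begin{proof}
Take $A$ with $0<|A|\le d/2$ and $|\partial A|\le\delta|A|$.
Put $q=\lfloor d/(2|A|)\rfloor$, so that $d/4\le q|A|\le d/2$.
The union of $q$ independent, uniformly random left translates of $A$ has expected size at least $(1-e^{-1/4})d>d/5$.
Hence there is $Y\subset G$ with $d/5\le|Y|\le d/2$ and $|\partial Y|\le\delta d$.

Let $\rho(a,b)$ be the proportion of $x\in G$ for which $xY$ contains exactly one of $a$ and $b$.
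This is a left-invariant pseudometric, and $\rho(a,as)\le\delta$ for $s\in\mathcal S$.
The mean of $\rho(1,\cdot)$ is $2|Y|(d-|Y|)/d^2>1/4$, so $\rho(1,b)>1/4$ for some $b$.

Fix a positive integer $\ell$, put $\eta=1/(12\ell)$, and assume $\delta\le\eta$.
A path from $1$ to $b$ contains vertices $b_0,\ldots,b_{\ell-1}$ with $3i\eta\le\rho(1,b_i)\le(3i+1)\eta$.
The open $\rho$-balls of radius $\eta$ about these vertices are disjoint.
By left invariance, every open $\rho$-ball of radius $\eta$ therefore has at most $d/\ell$ elements.

Choose an integer $u=u(\ell)$ with $(1-\eta)^u\le1/\ell$.
Partition $G$ according to membership in $u$ independent random translates of $Y$.
Two elements $a,a'$ lie in the same part with probability $(1-\rho(a,a'))^u$.
Thus the expected sum of the squares of the sizes of the parts is at most $2d^2/\ell$.
For some choice of translates, every part then has size at most $d\sqrt{2/\ell}$.
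At most $u\delta d$ edges join different parts.
Listing $G$ one part after another gives
\[
w(\wh M)\le\bigl(u\delta+|\mathcal S|\sqrt{2/\ell}\bigr)d.
\]
Now take $\ell$ large and then $\delta$ small.
\end{proof}

\section{Virtual equivalence}

\subsection{Stabilizing balls in the universal cover}

The next lemma is a variant of \cite[Proposition~3.2]{La}.
We give a proof, based on an argument of Frohman~\cite{Fr}, because we need a stabilizing ball also when $M$ is reducible.

\begin{lem}\label{lem:ball}
If $\pi_1(V)\to\Gamma$ is not injective, then the preimage $\wt V\subset\wt M$ has a stabilizing ball.
\end{lem}

\begin{proof}
The preimage in $\wt M$ of a spine of $V$ is not a tree, so it contains an embedded circle $\wt K$.
By the prime decomposition, $\wt M$ consists of punctured copies of $S^3$ and $\R^3$, glued along spheres in the pattern of a tree.
Hence $\wt K$ lies in a compact punctured $3$-sphere.
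Joining its boundary spheres by arcs that miss $\wt K$, and deleting neighborhoods of these arcs, we find a ball containing $\wt K$.
By residual finiteness, this ball embeds in a finite cover $M_1$.

The image $K$ of $\wt K$ is a cycle in a spine of the lift $V_1$.
So $\partial V_1$ is a Heegaard surface of the exterior of $K$.
This exterior is $E\# M_1$, where $E$ is the exterior of a knot in $S^3$.
By Haken's lemma (see \cite[Lemma~1.1]{CG}), the splitting is a connected sum of splittings of prime summands.
By uniqueness of the prime decomposition, it is thus the connected sum of a splitting of a copy of $M_1$ and a splitting of a copy $E'$ of $E$.
The latter has positive genus, since $\partial E'$ is a torus.

Now fill the neighborhood of $K$ back in.
This turns $E'$ into a closed manifold $E''$ with $E''\# M_1\cong M_1$, so $E''\cong S^3$.
Therefore $V_1$ has a splitting of $S^3$ of positive genus as a summand.
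By Waldhausen's theorem~\cite{Wa}, $V_1$ has a stabilizing ball, and this ball lifts to $\wt M$.
\end{proof}

\subsection{Virtual equivalence theorem}

The following proposition is the main step.

\begin{prop}\label{prop:front}
Let $V$ and $V'$ be Heegaard splittings of $M$ of the same genus.
Let $D,D'\subset\wt M$ be disjoint balls that are stabilizing for $\wt V$ and $\wt V'$, respectively.
Then there is $\varepsilon>0$ with the following property.
If $\wh M$ is a regular cover of degree $2\le d<\infty$, if $D\cup D'$ projects injectively to $\wh M$, and if $w(\wh M)\le\varepsilon d$, then $\wh V$ and $\wh V'$ are isotopic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:moves}, there are splittings $V=V_0,V_1,\ldots,V_m=V'$, with $m\ge1$, such that $V_j$ is obtained from $V_{j-1}$ by a local move in a ball $B_j$.
Let $e_j\in\{-1,0,1\}$ be the change of genus under this move.
Since $V$ and $V'$ have the same genus,
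\begin{equation}\label{eq:sum}
e_1+\cdots+e_m=0.
\end{equation}
Choose one lift of each $B_j$ to $\wt M$, and let $Z$ be the union of these lifts with $D\cup D'$.
Choose an integer $r\ge1$ such that every $\gamma\in\Gamma$ with $Z\cap\gamma Z\ne\emptyset$ has word length at most $r$.
Let $\beta$ be the number of elements of $\Gamma$ of length at most $rm$, and put
\[
\varepsilon=\frac1{3(m+1)\beta^2}.
\]

Let $\wh M$ be as in the statement, with deck group $G$ and width $w\ge1$.
Write $\wh g$ for the genus of $\wh V$.
From now on, $B_j$, $D$, $D'$, and $Z$ denote the images in $\wh M$ of the chosen subsets of $\wt M$.
For fixed $j$, the balls $aB_j$ $(a\in G)$ are pairwise disjoint, and $\wh V_{j-1}$ agrees with $\wh V_j$ outside them.
Moreover,
\begin{equation}\label{eq:near}
aZ\cap bZ\neq\emptyset\quad\Longrightarrow\quad\dist(a,b)\le r.
\end{equation}
The argument has three steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
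\item We describe the orders in which the lifted moves may be performed.
\item We find an order along which the genus stays at most $\wh g+3m\beta w$.
\item We remove the excess genus by destabilizing in translates of $D$ and $D'$.
\end{enumerate}

\medskip\noindent\underline{Step 1}\quad
Call $I\subset\{1,\ldots,m\}\times G$ \emph{admissible} if
\[
(k,b)\in I,\quad j<k,\quad aB_j\cap bB_k\ne\emptyset\qquad\Longrightarrow\qquad(j,a)\in I.
\]
For $x\in\wh M$, let $j_I(x)$ be the largest $j$ such that $x\in aB_j$ for some $(j,a)\in I$, or $0$ if there is none.
Define
\[
V_I=\{x\in\wh M\mid x\in\wh V_{j_I(x)}\}.
\]
The empty set gives $\wh V$, and the full set gives $\wh V'$.

Suppose that $I$ and $I'=I\sqcup\{(k,b)\}$ are admissible.
Then $V_I$ and $V_{I'}$ agree outside $bB_k$.
Let $x\in bB_k$.
Among the balls $aB_j$ containing $x$, those with $j<k$ are indexed by elements of $I$, since $I'$ is admissible.
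Those with $j>k$ are not, since $I$ is admissible and $(k,b)\notin I$.
Hence
\[
V_I\cap bB_k=\wh V_{k-1}\cap bB_k,\qquad V_{I'}\cap bB_k=\wh V_k\cap bB_k.
\]
That is, $V_{I'}$ is obtained from $V_I$ by the lift of the $k$-th move to $bB_k$.

We can pass from an admissible set to any larger one through admissible sets, by adding the missing pairs $(j,a)$ one at a time in order of increasing $j$.
By Remark~\ref{rem:local}(1), every admissible $I$ therefore gives a Heegaard splitting $V_I$.
Its genus is $\wh g+\sum_je_j|I_j|$, where $I_j=\{a\mid(j,a)\in I\}$.

\medskip\noindent\underline{Step 2}\quad
Order $G$ so that the sets $A_t=\{a_1,\ldots,a_t\}$ satisfy $|\partial A_t|\le w$.
Put $A_0=\emptyset$, $I(0)=\emptyset$, and
\[
I(t)=\{(j,a)\mid\dist(a,A_t)\le r(m-j)\}\qquad(1\le t\le d).
\]
These sets are admissible by \eqref{eq:near}, and $I(d)$ is the full set.
Refine $I(0)\subset\cdots\subset I(d)$ to a chain $\mathcal C$ of admissible sets in which consecutive members differ by one element.

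For $0\le t<d$, define the \emph{front}
\[
F_t=\{a\in G\mid\dist(a,A_{t+1})\le rm\ \text{ and }\ \dist(a,G\setminus A_t)\le rm\}.
\]
Each element of $F_t$ is within distance $rm$ of $a_{t+1}$ or of an endpoint of an edge in $\partial A_t$.
Thus $|F_t|\le\beta(2w+1)\le3\beta w$.
If $I(t)\subset I\subset I(t+1)$, then $A_t\subset I_j\subset A_t\cup F_t$ for every $j$.
Put $K=3m\beta w$.
By \eqref{eq:sum}, the genus of $V_I$ is
\begin{equation}\label{eq:genus}
\wh g+\sum_{j=1}^m e_j\bigl(|I_j|-t\bigr)\le\wh g+K.
\end{equation}

\medskip\noindent\underline{Step 3}\quad
Let $E\subset G$ be a maximal set whose elements are at mutual distance greater than $r$.
Then $|E|\ge d/\beta$.
By \eqref{eq:near}, the balls $aD$ and $aD'$ $(a\in E)$ are pairwise disjoint.
We call them the \emph{reserve balls}.

\begin{claim}\label{cl:reserve}
Let $I$ and $I'=I\sqcup\{(k,b)\}$ be consecutive in $\mathcal C$.
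Then at least $K$ reserve balls miss $bB_k$ and are stabilizing for both $V_I$ and $V_{I'}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:reserve}]
Take $t$ with $I(t)\subset I\subset I'\subset I(t+1)$, and let $a\in E\setminus F_t$.

Suppose that $\dist(a,A_{t+1})>rm$.
Every $(j,c)\in I'$ satisfies $\dist(c,A_{t+1})\le r(m-1)$, so $aD$ misses $cB_j$ by \eqref{eq:near}.
Hence $aD$ misses $bB_k$, and both $V_I$ and $V_{I'}$ agree with $\wh V$ near $aD$.

Otherwise $\dist(a,G\setminus A_t)>rm$.
Every $(j,c)\notin I$ satisfies $c\notin A_t$, so $aD'$ misses $cB_j$.
Hence $aD'$ misses $bB_k$, and both $V_I$ and $V_{I'}$ agree with $\wh V'$ near $aD'$.

Each $a\in E\setminus F_t$ thus provides a ball as required.
By the choice of $\varepsilon$, we have $|E\setminus F_t|\ge d/\beta-3\beta w\ge K$.
\end{proof}

For $I\in\mathcal C$, choose $K$ reserve balls that are stabilizing for $V_I$, and let $U_I$ be the result of destabilizing $V_I$ in them.
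The isotopy class of $U_I$ does not depend on the choice.
Indeed, given two choices, we can destabilize in all the balls of their union, because reserve balls are disjoint.
Both versions of $U_I$ are stabilizations of the resulting splitting, and they have equal genus.

By Claim~\ref{cl:reserve}, consecutive splittings $U_I$ and $U_{I'}$ can be chosen to differ by one local move.
By \eqref{eq:genus}, every $U_I$ has genus at most $\wh g$.
By Remark~\ref{rem:local}(2), the genus-$\wh g$ stabilizations of all the $U_I$ are isotopic.
At the two ends of $\mathcal C$, these stabilizations are $\wh V$ and $\wh V'$.
\end{proof}

\begin{rem}\label{rem:bounded}
Steps~1 and~2 do not use $D$ or $D'$.
They show that, for any two splittings of $M$ of equal genus, there is a constant $C$ such that their lifts to any regular cover $\wh M$ as above become isotopic after at most $Cw(\wh M)$ stabilizations.
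The finite cyclic covers defined by a surjection $\Gamma\to\Z$ have bounded width, so for them this number is bounded independently of the degree.
\end{rem}

\begin{thm}\label{thm:nonexp}
Suppose that $\Gamma$ is infinite, and let $(M_i)$ be an exhausting sequence of finite regular covers with $h(M_i)\to0$.
If $V$ and $V'$ are Heegaard splittings of $M$ of the same genus, then their lifts to $M_i$ are isotopic for all sufficiently large $i$.
\end{thm}

\begin{proof}
Let $g$ be the genus.
Suppose first that $\Gamma$ is not free of rank $g$.
Then the surjections $\pi_1(V)\to\Gamma$ and $\pi_1(V')\to\Gamma$ are not injective.
Lemma~\ref{lem:ball} gives stabilizing balls $D$ and $D'$ in $\wt M$.
Since $\Gamma$ is infinite, we may translate $D'$ off $D$.
Since the sequence is exhausting, $D\cup D'$ projects injectively to $M_i$ for large $i$.
Lemma~\ref{lem:width} and Proposition~\ref{prop:front} now give the conclusion.

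If $\Gamma$ is free of rank $g$, then $M$ is a connected sum of $g$ copies of $S^2\times S^1$.
In this case it is known that $V$ and $V'$ are already isotopic (cf.~\cite{Wa,HS}); we recall why.
Each of the two handlebodies maps isomorphically on $\pi_1$, since free groups of finite rank are Hopfian.
After edge slides, its spine is a rose homotopic to the standard rose in $M$.
Every petal of the standard rose has a dual sphere meeting the rose once.
The light bulb trick therefore realizes the crossing changes of a generic homotopy by isotopies.
\end{proof}

For a nested sequence, the condition $h(M_i)\to0$ says exactly that $\Gamma$ does not have property~$(\tau)$ with respect to it.

\begin{thm}\label{thm:main}
Any two Heegaard splittings of the same genus of a closed, connected, orientable $3$-manifold lift to isotopic Heegaard splittings of some finite regular cover.
\end{thm}

\begin{proof}
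If $\Gamma$ is finite, lift to $S^3$ and apply Waldhausen's theorem.
Otherwise, take a finite-index subgroup $\Gamma'$ and a surjection $\phi:\Gamma'\to\Z$.
By residual finiteness, there is an exhausting sequence $(M_i)$ with $\pi_1(M_i)\subset\phi^{-1}(2i\Z)$.
The Schreier graph of $\phi^{-1}(2i\Z)$ is a $2i$-fold cyclic cover of that of $\Gamma'$.
It can be bisected by removing a number of edges that is bounded independently of $i$.
Pulling this bisection back to the Cayley graph of the deck group of $M_i$, we get $h(M_i)=O(1/i)$.
Theorem~\ref{thm:nonexp} applies.
\end{proof}

\subsection{Virtually standard splittings}

A stabilization lifts to a sequence of stabilizations, and an isotopy lifts to every further cover.
So Theorem~\ref{thm:main} also shows that, of any two splittings of $M$, the one of larger genus lifts in some finite cover to a stabilization of the lift of the other.

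\begin{cor}\label{cor:nonHaken}
If $M$ is irreducible and non-Haken, then it has a finite cover in which the lift of every Heegaard splitting of $M$ is determined up to isotopy by its genus.
\end{cor}

\begin{proof}
Li~\cite{Li} proved that $M$ has only finitely many irreducible splittings up to isotopy.
Since $M$ is irreducible, every splitting is obtained from one of these by stabilizations.
Choose a finite cover in which the lift of each of them is obtained by stabilizations from the lift of one fixed splitting of minimal genus.
\end{proof}

Consider a bundle over $S^1$ with connected fiber of genus $k$, whose monodromy fixes a point $v$.
Let $R$ be a rose in a fiber, based at $v$, whose complement in the fiber is a disk, and let $c$ be the section through $v$.
A neighborhood of $R\cup c$ gives the \emph{standard splitting}, of genus $2k+1$.

\begin{cor}\label{cor:standard}
Every Heegaard splitting of a closed orientable hyperbolic $3$-manifold lifts, in some finite cover, to a stabilization of the standard splitting of a surface bundle.
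\end{cor}

\begin{proof}
By Agol's virtual fibering theorem~\cite{Ag}, Lemma~\ref{lem:ball}, and residual finiteness, we may assume that $M$ fibers and that the given splitting $V$ has a stabilizing ball.
Passing to a cyclic cover dual to the fiber, we may also assume that the genus of $V$ exceeds $2k+1$, where $k$ is the genus of the fiber.
Let $V'$ be the stabilization of the standard splitting with the same genus as $V$.
After an isotopy, $V$ and $V'$ have disjoint stabilizing balls.
By Proposition~\ref{prop:front}, their lifts to the $q$-fold cyclic cover dual to the fiber are isotopic for large $q$.

It remains to check that the standard splitting lifts to a stabilization of the standard splitting.
The lift has spine $R_0\cup\cdots\cup R_{q-1}\cup\wh c$, where $R_j$ lies in the fiber at height $j$.
Starting from $R_0\cup\wh c$, add $R_1,\ldots,R_{q-1}$ in this order.
When $R_j$ is added, its edges are parallel to the boundary of the current handlebody along disjoint vertical disks running from height $j$ to height $q$.
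Each addition is therefore a sequence of $2k$ stabilizations.
\end{proof}

We do not know whether Corollary~\ref{cor:nonHaken} holds for Haken manifolds.

\section{Heegaard splittings of congruence covers}

This section shows that Theorem~\ref{thm:nonexp} fails without the hypothesis $h(M_i)\to0$.

\begin{thm}\label{thm:exp}
For every $g\ge2$ and $0<\varepsilon<1$, there are a closed hyperbolic $3$-manifold $M$, a genus-$g$ splitting $(V,W)$ of $M$, and an exhausting sequence $(M_i)$ of finite regular covers with the following property.
If $g_i$ is the genus of the lift of $V$ to $M_i$, then every common stabilization of the lifts of $(V,W)$ and $(W,V)$ has genus at least $(2-\varepsilon)g_i$.
\end{thm}

\subsection{The manifolds and the covers}

The manifolds, and the idea of finding a harmonic surface that bisects two long product regions at once, are those of Hass, Thompson, and Thurston~\cite{HTT}.
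Their estimates concern surfaces of bounded area.
Here the area grows with the degree, and we use expansion to compensate.
We quote three results.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item (\cite[Section~3]{HTT}, based on~\cite{NS}.)
Let $\Sigma$ be the closed orientable surface of genus $g\ge2$.
There is a compact Riemannian manifold $Q\cong\Sigma\times[0,1]$ such that, for arbitrarily large $n$, there is a closed orientable $3$-manifold $M$ with sectional curvatures in $[-3/2,-1/2]$ of the following form.
It is the union of two handlebodies and a product $\Sigma\times[0,2n]$ between them, and each block $Q_j=\Sigma\times[j-1,j]$ is isometric to $Q$.

\item (See \cite[Section~5]{HTT} and the references there.)
Let $X$ be a closed $3$-manifold with curvature at most $-1/2$, and let $S\subset X$ be a Heegaard surface of genus $k$.
For each metric $\mu$ on $S$ there is a unique harmonic map $f_\mu:S\to X$ homotopic to the inclusion.
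It is smooth, minimizes energy in its homotopy class, depends continuously on $\mu$, and has area at most $8\pi(k-1)$.

\item (Breuillard and Gamburd \cite[Corollary~1.1]{BG}.)
There are $c>0$ and a set $\mathcal P$ of primes of density one such that, for $p\in\mathcal P$, the Cayley graph of $\SL_2(\mathbb F_p)$ with respect to every generating set has Cheeger constant at least $c$.
\end{enumerate}

The manifolds in (A) also admit hyperbolic metrics, by geometrization.
The next lemma is standard (cf.~\cite{LR}).

\begin{lem}\label{lem:congruence}
Every closed orientable hyperbolic $3$-manifold has an exhausting sequence of regular covers whose deck groups are of the form $\SL_2(\mathbb F_p)$ with $p\in\mathcal P$.
\end{lem}

\begin{proof}
The group $\Gamma$ embeds in $\SL_2(\mathcal O[1/q])$, where $\mathcal O$ is the ring of integers of a number field and $q$ is a positive integer.
By Chebotarev's theorem, infinitely many $p\in\mathcal P$ lie under a prime ideal with residue field $\mathbb F_p$.
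A non-trivial element of $\Gamma$ survives in all but finitely many of the corresponding reductions.
By Dickson's classification, a proper subgroup of $\SL_2(\mathbb F_p)$ is metabelian or has order at most $120$.
So it satisfies the law $[[x_1^e,x_2^e],[x_3^e,x_4^e]]=1$ with $e=120!$.
Since $\Gamma$ contains a non-abelian free group, it does not satisfy this law.
Hence all but finitely many of the reductions are onto.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
\setcounter{claim}{0}
Fix a ball $B$ in the interior of $Q$, and $2g$ generators of $\pi_1(Q)$.
For each generator $s$, choose a compactly supported isotopy $\Phi^s_t$ of the interior of $Q$ that drags $B$ around $s$ and ends with the identity on $B$.
For $x\in B$, the loops $t\mapsto\Phi^s_t(x)$ form a singular rose $R(x)$ based at $x$.

Let $u$ be a smooth map from a surface to the interior of $Q$.
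The Jacobian of $(t,y)\mapsto(\Phi^s_t)^{-1}(u(y))$ is at most a fixed constant times the area density of $u$ at $y$.
By the area formula, there is $C_1$, depending only on the choices just made, such that
\begin{equation}\label{eq:crofton}
\frac1{\vol B}\int_B\#\{(s,t,y)\mid\Phi^s_t(x)=u(y)\}\,dx\le C_1\operatorname{area}(u).
\end{equation}
Put $C_2=1+4g/c$ and $\eta=\min\{c/20,\ \varepsilon/(4C_2)\}$.
Take $M$ as in (A) with $n\ge\max\{4,\ 160\pi gC_1/\eta\}$, and split it along $\Sigma\times\{n\}$.

Let $X$ be one of the covers given by Lemma~\ref{lem:congruence}, with the metric lifted from (A).
Let $d$ be its degree and $\wh g$ the genus of the lifted splitting, so $d\le\wh g\le gd$.
The product region lifts to $\wh\Sigma\times[0,2n]$, with $\wh\Sigma$ connected of genus $\wh g$.
Let $U$ be a common stabilization of the two lifts, of genus $k$, and put $S=\partial U$.
We may assume $k\le2\wh g$.
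Then all the harmonic maps $f_\mu:S\to X$ have area at most $16\pi gd$.
There is a diffeomorphism $\psi$ of $X$, isotopic to the identity, that exchanges the two sides of $S$.
Put $\sigma=\psi|_S$.

For a smooth map $f:S\to X$ homotopic to the inclusion and a point $x\notin f(S)$, let $\theta_f(x)\in\Z$ be the degree at $x$ of an extension of $f$ over $U$.
This is independent of the extension.
Indeed, two extensions define a map from the double of $U$ to $X$, and this map has degree zero because the double has free fundamental group and $X$ is aspherical.
The function $\theta_f$ is locally constant, and the $3$-chain with multiplicity $\theta_f$ has boundary $f_*[S]$.
Extend $f$ to a map $F:X\to X$ homotopic to the identity.
Using $F\circ\psi$ as an extension of $f\circ\sigma$, we get
\begin{equation}\label{eq:flip}
\theta_{f\circ\sigma}=1-\theta_f.
\end{equation}

Let $B_j\subset Q_j$ be the copy of $B$.
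Let $a_1(\mu)$ be the proportion, by volume, of the preimage of $B_1\cup\cdots\cup B_n$ on which $\theta_{f_\mu}\ge1$.
Define $a_2(\mu)$ in the same way using $B_{n+1}\cup\cdots\cup B_{2n}$.
Since $f_\mu(S)$ has measure zero, $a=(a_1,a_2)$ is continuous by dominated convergence.

\begin{claim}\label{cl:half}
There is a metric $\mu$ with $a(\mu)=(1/2,1/2)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:half}]
Suppose not.
Since the space of metrics is convex, the vector $a-(1/2,1/2)$ has a continuous real-valued argument $\alpha$.
Uniqueness of harmonic maps gives $f_{\sigma^*\mu}=f_\mu\circ\sigma$.
By \eqref{eq:flip}, $\alpha(\sigma^*\mu)-\alpha(\mu)$ is an odd multiple of $\pi$, and by continuity it is independent of $\mu$.
Hence
\begin{equation}\label{eq:turn}
|\alpha((\sigma^2)^*\mu)-\alpha(\mu)|\ge2\pi\quad\text{for every }\mu.
\end{equation}

Let $\kappa:U\to U$ be a smooth map, homotopic to the identity, with image in a spine.
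It has rank at most one everywhere.
The maps $u_0=\kappa$ and $u_1=\kappa\circ\psi^2$, viewed as maps $U\to X$, are homotopic to the inclusion.
Precomposing a homotopy from the inclusion to $u_1$ with $\kappa$ joins $u_0$ to $u_1\circ\kappa$.
Postcomposing a homotopy from $\kappa$ to the identity with $u_1$ joins $u_1\circ\kappa$ to $u_1$.
We obtain a path $u_t$ from $u_0$ to $u_1$ consisting of maps of rank at most one.

Take a path of metrics $\nu_t$ on $S$ with $\nu_1=(\sigma^2)^*\nu_0$.
Let $\mu_t$ be the sum of $\lambda\nu_t$ and the pullback of the metric of $X$ under $u_t|_S$, where $\lambda>0$.
Then $\mu_1=(\sigma^2)^*\mu_0$.
With energy normalized as $E(u)=\frac12\int|du|^2$, we have
\[
\operatorname{area}(f_{\mu_t})\le E_{\mu_t}(f_{\mu_t})\le E_{\mu_t}(u_t|_S)\le\operatorname{area}(S,\mu_t).
\]
The last term tends to zero with $\lambda$, uniformly in $t$.
The perimeter of $\{\theta_f\ge1\}$ is at most the total variation of $\theta_f$, and hence at most the area of $f$.
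By the isoperimetric inequality in $X$, for small $\lambda$ the path $a(\mu_t)$ stays close to $(0,0)$ or stays close to $(1,1)$.
This contradicts \eqref{eq:turn}.
\end{proof}

Fix such a metric, and write $f=f_\mu$ and $\theta=\theta_f$.
For $x\in B$, let $Y(j,x)$ be the lift to $X$ of the copy of $R(x)$ in $Q_j$, regarded as a graph mapped to $X$.
Since $\pi_1(Q_j)$ surjects onto $\Gamma$, it is a Cayley graph of the deck group.
By (C), its Cheeger constant is at least $c$.

\begin{claim}\label{cl:graphs}
There are distinct $j,j'\le n$ and subgraphs $Y\subset Y(j,x)$ and $Y'\subset Y(j',x')$, for some $x,x'\in B$, with the following properties.
Both miss $f(S)$, each omits at most $C_2\eta d$ edges, and $\theta$ takes different constant values on $Y$ and $Y'$.
The same holds with $j,j'>n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:graphs}]
Give $\{1,\ldots,n\}\times B$ the uniform probability measure.
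Call $(j,x)$ \emph{good} if $f(S)$ meets no vertex and at most $\eta d$ edges of $Y(j,x)$.
By \eqref{eq:crofton}, applied to the projection of $f$ to each block, the mean number of edges met is at most $16\pi gC_1d/n\le\eta d/10$.
So the good pairs have measure at least $9/10$.

For a good pair, partition the vertices by the value of $\theta$.
Edges between different parts meet $f(S)$.
By expansion, the parts of size at most $d/2$ contain at most $2\eta d/c\le d/10$ vertices in total.
All other vertices share one value $v(j,x)$.
Take these vertices, together with the edges between them that miss $f(S)$.
This subgraph omits at most $\eta d+2g\cdot2\eta d/c=C_2\eta d$ edges.

Since $a_1(\mu)=1/2$, the good pairs with $v\ge1$ have measure at least $1/2-1/10-1/10=3/10$, and so do those with $v\le0$.
A single value of $j$ accounts for measure $1/n\le1/4$.
We may therefore choose one pair of each kind with $j\ne j'$.
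The other half is treated using $a_2$.
\end{proof}

We now bound $k$.
Take $Y,Y'$ in the first half, and let $v\ne v'$ be the values of $\theta$ on them.
The full graphs surject onto $H_1(\wh\Sigma;\Q)$.
Hence the intersection $H$ of the images of $H_1(Y;\Q)$ and $H_1(Y';\Q)$ has codimension at most $2C_2\eta d$.
The intersection form of $\wh\Sigma$, restricted to $H$, has rank at least
\[
2\wh g-4C_2\eta d\ge(2-\varepsilon)\wh g.
\]

For each element $z$ of a basis of $H$, choose a smooth rational $2$-chain $A_z$ in $\wh\Sigma\times(0,n)$ whose boundary is the difference of cycles in $Y'$ and $Y$ representing $z$.
Since $\partial A_z$ misses $f(S)$, intersection with $A_z$ defines a class $\omega_z\in H^1(S;\Q)$.
After a small perturbation to general position, $\langle\omega_y\smile\omega_z,[S]\rangle$ is, up to a fixed sign, the intersection number of $f$ with the $1$-chain $A_y\cap A_z$.
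This number is obtained by evaluating $\theta$ on the $0$-chain $\partial(A_y\cap A_z)$.

The points of this $0$-chain lie near $Y$, where $\theta=v$, or near $Y'$, where $\theta=v'$.
Their coefficients sum to zero.
The sum of the coefficients near $Y'$ is the intersection number of $A_y\cap A_z$ with a fiber separating $Y$ from $Y'$.
This is $\pm\,y\cdot z$, since $A_y$ and $A_z$ meet that fiber in cycles representing $y$ and $z$, up to a common sign.
Therefore
\[
\langle\omega_y\smile\omega_z,[S]\rangle=\pm(v'-v)\,y\cdot z,
\]
with a sign independent of $y$ and $z$.

The second half gives another such family of classes.
The two families are orthogonal, since their chains lie in disjoint regions.
Hence the cup product on $H^1(S;\Q)$ has rank at least $2(2-\varepsilon)\wh g$, and so $k\ge(2-\varepsilon)\wh g$.
\end{proof}

\section{Characterization of patterns}

\subsection{Bicontinuous patterns in other geometries}

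\begin{dfn}
Let $\mathbb X$ be a simply connected, oriented Riemannian $3$-manifold.
A \emph{framed bicontinuous pattern} in $\mathbb X$ is a pair $(\wt\Sigma,\Lambda)$ of the following kind.
The group $\Lambda$ acts freely, properly discontinuously, and cocompactly by orientation-preserving isometries, and $\wt\Sigma$ is the preimage of a Heegaard surface $\Sigma\subset\mathbb X/\Lambda$.
Its \emph{density} is $-\chi(\Sigma)/\vol(\mathbb X/\Lambda)$.
Two such patterns are \emph{periodically equivalent} if an orientation-preserving diffeomorphism of $\mathbb X$ takes one surface to the other and conjugates a finite-index subgroup of one group to a finite-index subgroup of the other.
\end{dfn}

The density is unchanged when $\Lambda$ is replaced by a finite-index subgroup.

\begin{thm}\label{thm:bi}
Let $(\wt\Sigma,\Lambda)$ and $(\wt\Sigma',\Lambda')$ be framed bicontinuous patterns in $\mathbb X$.
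\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Suppose that $\Lambda\cap\Lambda'$ has finite index in both groups.
Then the patterns have the same density if and only if they are related by an ambient isotopy commuting with a finite-index subgroup of $\Lambda\cap\Lambda'$.
\item Suppose that $\mathbb X=\mathbb H^3$.
Then the patterns are periodically equivalent if and only if they have the same density and $\Lambda$ is commensurable with a conjugate of $\Lambda'$ in $\mathrm{Isom}^+(\mathbb H^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both patterns descend to Heegaard surfaces of $\mathbb X/(\Lambda\cap\Lambda')$.
Their genera agree, there or in any finite cover, exactly when the densities agree.
Apply Theorem~\ref{thm:main} and lift the isotopy to $\mathbb X$.

(2) Sufficiency follows from (1).
Conversely, a periodic equivalence descends to an orientation-preserving diffeomorphism of closed hyperbolic manifolds that matches the two surfaces.
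By Mostow rigidity, these manifolds are related by an orientation-preserving isometry.
So their groups are conjugate and the densities agree.
\end{proof}

In $\R^3$, affine maps conjugate any lattice of translations to any other, and they change the density.
This is why no invariant remains in \cite[Theorem~7.2]{S+}.

\subsection{Polycontinuous patterns}

We use the terminology of \cite[Sections~2 and~5]{S+}.
With three or more labyrinths, the singular graph is an invariant of a pattern, and we do not obtain a classification.
The method does show that one stabilization per sector is enough, in the following sense.

A \emph{local stabilization} of a partition $P\subset T^3$ is a stabilization in a ball that meets $P$ in a disk contained in one sector.
It is a special case of the type-$0$ stabilization of \cite[Definition~3.1]{S+}.
Up to isotopy, it depends only on the sector.

\begin{thm}\label{thm:poly}
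Let $P$ and $P'$ be the partitions of $T^3$ given by two simple colored net-like patterns with the same frame, all of whose sectors are unbounded.
Suppose that, for some $k$, the partitions become isotopic after $k$ local stabilizations in every sector.
Then, after one local stabilization in every sector of $P$ and $P'$, their preimages in $\R^3$ are related by a triply periodic ambient isotopy.
\end{thm}

\begin{proof}
The fundamental group of each sector of $P$ has non-trivial image in $\Z^3$.
Choose a surjection $\phi:\Z^3\to\Z$ that is non-zero on each of these images.
For every sufficiently large prime $q$, each sector has connected preimage in the $q$-fold cyclic cover defined by $\phi$.

As in Lemma~\ref{lem:moves}, $P$ and $P'$ are joined by finitely many local stabilizations, local destabilizations, and isotopies supported in balls.
Label the sectors of $P$ and carry the labels along these moves.
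Equation~\eqref{eq:sum} then holds separately for each label.
Perform the lifted moves as in Steps~1 and~2 of Proposition~\ref{prop:front}.
At every stage each label belongs to exactly one sector, since local moves preserve this property.
The widths of the covers are bounded.
By \eqref{eq:genus}, the genus of each sector therefore exceeds its initial value by at most a constant $K$ independent of $q$.

Hence the lifts of $P$ and $P'$ become isotopic after $K$ local stabilizations in every sector.
One local stabilization in a sector downstairs lifts to $q$ of them in the corresponding sector upstairs.
Take $q\ge K$, and lift the resulting isotopy to $\R^3$.
\end{proof}

\end{document}
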